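\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb CP}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\newcommand{\NN}{\mathcal N}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PU}{PU}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Centralizers of minimal actions of prime order]{Centralizers of minimal symplectic actions of prime order on rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,\omega)$ be a symplectic blow-up of $\CP^2$ at two or more points, with a minimal symplectic action of a cyclic group $\Z_p$ of prime order. For every such action we prove that the space of invariant compatible complex structures is nonempty and weakly contractible, and we determine the homotopy type of the centralizer $\Symp^{\Z_p}(M,\omega)$. Its classifying space is a classical moduli stack. The Geiser and Bertini involutions give the moduli of del Pezzo surfaces of degrees two and one. The de Jonqui\`eres involutions give the complement of a Brill--Noether locus, depending on $[\omega]$, in the universal hyperelliptic Jacobian. We also show that the spaces of symplectic cubics and quartics in $\CP^2$ have the weak homotopy types of the spaces of smooth algebraic ones. The main tool is a flow that makes families of trigonal curves holomorphic without creating singularities.
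\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a symplectic rational surface on which a group $\Z_p$ of prime order acts effectively by symplectomorphisms. We study the centralizer $\Symp^{\Z_p}(M,\omega)$ of the action, with its $C^\infty$ topology. The action is \emph{minimal} if there is no invariant disjoint union of symplectic $(-1)$-spheres. Every action is an equivariant blow-up of a minimal one.

On Hirzebruch surfaces, Chakravarthy and Pinsonnault \cite{CP} computed the centralizers of large families of cyclic actions. Those actions extend to toric actions, and the space of invariant almost complex structures splits into strata that are homotopy equivalent to orbits, as in \cite{AM,AGK}. Our goal is to treat all minimal actions of prime order on the manifolds beyond Hirzebruch surfaces. From now on
\[M=\CP^2\#N\overline{\CP^2},\qquad N\ge2 .\]

The holomorphic actions of this kind were classified by Bayle--Beauville \cite{BB} and de Fernex \cite{dF}. They include the de Jonqui\`eres, Geiser and Bertini involutions. With one exception they have moduli and fix a curve of positive genus, so the strata are no longer orbits. To compute the centralizer one has to solve a symplectic isotopy problem for the fixed curve, in families of arbitrary dimension.

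For a finite group $G\subset\Symp(M,\omega)$, let $\JJ^G_\omega$ be the contractible space of invariant compatible almost complex structures. Let $\II^G_\omega\subset\JJ^G_\omega$ be the subspace of integrable ones.

\begin{thm}\label{thm:contractible}
For every minimal action of $\Z_p$ on $(M,\omega)$, the space $\II^{\Z_p}_\omega$ is nonempty and weakly contractible.
\end{thm}

\begin{thm}\label{thm:centralizer}
Every minimal action of $\Z_p$ on $(M,\omega)$ is of one of the seven types in Table~\ref{table}. Two actions of the same type have conjugate images in $\Symp(M,\omega)$. The classifying space $B\Symp^{\Z_p}(M,\omega)$ is weakly homotopy equivalent to the moduli stack of complex $\Z_p$-surfaces of that type on which $[\omega]$ is a K\"ahler class. In particular, it is
\begin{enumerate}
\item for a Geiser or Bertini involution, the moduli stack of del Pezzo surfaces of degree $2$ or $1$;
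\item for a de Jonqui\`eres involution of genus $g\ge2$, a $\Z_2$-gerbe over the stack of pairs $(R,L)$, where $R$ is a hyperelliptic curve of genus $g$ and
\[L\in\Pic^{g-1-e_0}(R),\qquad H^0(R,L)=0 .\]
Here $e_0$ is the largest integer congruent to $g+1$ modulo $2$ and less than $2[\omega]^2/\omega(F)^2$, and $F$ is the fiber class of the invariant conic bundle.
\end{enumerate}
\end{thm}

The proof gives two further results.

\begin{thm}\label{thm:larger}
Let $N=8$, and let $G\subset\Symp(M,\omega)$ be a finite group with a normal subgroup of prime order that acts minimally. Then $\II^G_\omega$ is nonempty and weakly contractible, and $B\Symp^G(M,\omega)$ is weakly homotopy equivalent to a component of the moduli stack of del Pezzo $G$-surfaces of degree one. This applies whenever an element of $G$ acts as $-1$ on $c_1^\perp\subset H^2(M)$.
\end{thm}

\begin{thm}\label{thm:quartics}
For $d=3,4$, the inclusion of the space of smooth algebraic curves of degree $d$ in the space of embedded symplectic surfaces of degree $d$ in $\CP^2$ is a weak homotopy equivalence.
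\end{thm}

Theorem~\ref{thm:contractible} is an equivariant counterpart of the theorem of Abreu, Granja and Kitchloo \cite{AGK} on rational ruled surfaces. We start from the structure theorem of Chen, Li and Wu \cite{CLW}, who pose classification up to equivariant symplectomorphism as the basic problem of the subject. For the full symplectomorphism groups of monotone surfaces with $N\le5$ see \cite{Gr,Se,Ev}.

The path components of spaces of symplectic plane curves have been studied extensively. Connectedness is known in degrees up to $17$ by Siebert and Tian \cite{ST2}; see \cite{Nod} for nodal curves and an account of Gu's recent preprint on all degrees. Individual trigonal curves were straightened by Orevkov \cite{Or}. The issue here is to control all homotopy groups. We take from \cite{ST1} the idea of regarding a curve as a section of a bundle of Weierstrass polynomials, and from \cite{AGK} the comparison of strata used in Section~\ref{sec:bisections}.

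\section{Overview of the argument}

Let $K$ be a closed disc of any dimension. A \emph{family} is a bundle of closed $4$-manifolds over $K$ with a fiberwise tamed almost complex structure $J$ that is integrable for parameters near $\partial K$. It may also carry a configuration of embedded $J$-curves and an action of a finite group. Families are continuous in the $C^\infty$ topology, and we approximate them by smooth ones when convenient.

To \emph{straighten} a family is to deform it, relative to a neighborhood of $\partial K$, to a family of integrable structures. The deformation must go through tamed structures, and must carry along the curves and the group action. We say that a class $\kappa$ \emph{tames} $J$ if some form in that class does.

\begin{thm}\label{thm:straighten}
Let $G$ be a minimal group of prime order or a group as in Theorem~\ref{thm:larger}. Every family $K\to\JJ^G_\omega$ can be straightened through $G$-invariant structures tamed by $[\omega]$.
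\end{thm}

This implies that $\II^G_\omega$ is nonempty and weakly contractible. Indeed, extend a map $\partial K\to\II^G_\omega$ to a family in $\JJ^G_\omega$, and let $J_{s,t}$ be a straightening. By convexity, choose invariant taming forms $\omega_{s,t}$ in the class $[\omega]$, equal to $\omega$ when $t=0$ or $s\in\partial K$. At $t=1$ they can be taken K\"ahler, by the Nakai--Moishezon criterion. Moser's argument gives equivariant diffeomorphisms $\psi_{s,t}$ with $\psi_{s,t}^*\omega_{s,t}=\omega$, equal to the identity when $t=0$ or $s\in\partial K$. Then $\psi_{s,1}^*J_{s,1}$ is an extension with values in $\II^G_\omega$.

To prove Theorem~\ref{thm:straighten} we pass to a birational model of the quotient. This reduces it to two statements about an $S^2$-bundle $Y$ over $S^2$, with fiber class $F$.

\begin{prop}\label{prop:A}
Consider a family $(Y,J,\Sigma,R)$, where $\Sigma$ is a $J$-sphere with $\Sigma\cdot F=1$ and $\Sigma^2=-n<0$, and $R$ is a connected embedded $J$-curve. Put $m=R\cdot F$. Assume that $m\in\{2,3\}$, that $R\cdot\Sigma\in\{0,1\}$, and that $n+R\cdot\Sigma=2$ if $m=3$. Then the family can be straightened, equivariantly for any finite group acting on it.
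\end{prop}

\begin{prop}\label{prop:B}
Consider a family $(Y,J,R)$ tamed by a class $\kappa$, where $Y$ is ruled by $J$-spheres in the class $F$, and $R$ is a connected embedded $J$-curve with $R\cdot F=2$. Then the family can be straightened through structures tamed by $\kappa$.
\end{prop}

The reduction occupies Sections~\ref{sec:models} and~\ref{sec:quotients}. Proposition~\ref{prop:A} is proved in Sections~\ref{sec:braiding} and~\ref{sec:flow}, and Proposition~\ref{prop:B} in Section~\ref{sec:bisections}. We use freely positivity of intersections, adjunction, the similarity principle, and the existence of $J$-rulings varying continuously with $J$ \cite{Gr,McD,MS}.

\section{Changing the model}\label{sec:models}

The first lemma is a version with parameters of a standard construction; compare \cite{Si}. The first and third lemmas hold equivariantly, with the same proofs.

\begin{lemma}\label{lem:integrable}
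Let $D$ be a family of configurations of isolated points and embedded $J$-curves with normal crossings. Suppose $J$ is integrable near $D$ for parameters near a closed set $K_0$. There is an arbitrarily $C^0$-small deformation, supported near $D$ and constant near $K_0$, that keeps $D$ holomorphic and makes $J$ integrable near $D$.
\end{lemma}

\begin{proof}
We glue nearby almost complex structures linearly through the Cayley transform. This preserves their common complex tangent planes. Let $\lambda$ be a function of the parameter, with values in $[0,1]$, equal to $1$ near $K_0$ and supported where $J$ is integrable near $D$.

At each isolated point or node, take a chart in which $J$ is standard at the origin and the branches are the axes. Pull $J$ back by the dilation of ratio $\lambda$. The result extends smoothly to $\lambda=0$, is integrable near the origin, and equals $J$ there. Glue it to $J$ in a small ball.

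Now take holomorphic charts at the nodes with the branches as axes, and a new $\lambda$ supported where nothing has changed. Identify a neighborhood of each curve $C$ with a neighborhood of the zero section of its normal bundle. Do this so that the fibers are $J$-invariant along $C$, using the chosen charts near the nodes. Pull $J$ back by the fiberwise dilation of ratio $\lambda$. At $\lambda=0$ we get the structure defined by the normal Cauchy--Riemann operator of $C$. Discard the antilinear part of this operator, which vanishes wherever $J$ is integrable. The resulting structure is integrable, and it equals $J$ along $C$ and near the nodes. Glue it to $J$ in a thin tube.
\end{proof}

\begin{lemma}\label{lem:tame}
Let $\Psi:(Y',J')\to(Y,J)$ be a holomorphic map of closed connected almost complex $4$-manifolds. Suppose it is a covering over the complement of a union $D$ of curves and points, and that $J$ and $J'$ are integrable near $D$ and $\Psi^{-1}(D)$. Then $J$ is tamed if and only if $J'$ is. If $\Psi$ is finite, then $\kappa$ tames $J$ if and only if $\Psi^*\kappa$ tames $J'$.
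\end{lemma}

\begin{proof}
By Sullivan's duality \cite{Su}, a class tames $J$ exactly when it is positive on all nonzero closed positive currents. Moreover, $J$ is tamed exactly when no such current is exact.

Closed positive currents on $Y$ pull back to $Y'$, by means of local potentials near $D$. So if $\kappa'$ tames $J'$, then $\Psi_*\kappa'$ tames $J$. Conversely, a nonzero closed positive current on $Y'$ either pushes forward to a nonzero one, or is a positive combination of contracted curves. The second case does not occur if $\Psi$ is finite. In that case the current is not exact, because the contracted curves have a negative definite intersection matrix.
\end{proof}

\begin{lemma}\label{lem:choice}
Let $D$ be a normal crossing union of $\Omega$-symplectic surfaces that intersect positively. The $\Omega$-tame structures making $D$ holomorphic form a weakly contractible space.
\end{lemma}

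\begin{proof}
This is standard away from the nodes. At a node with tangent planes $V_1,V_2$, write the mixed part of $\Omega$ as $\Omega|_{V_2}(A\,\cdot,\cdot)$ with $A:V_1\to V_2$. Positivity of the intersection means $\det A<1$. A structure $j_1\oplus j_2$ is tame exactly when the complex-linear part $A_+$ has norm less than $1$. In terms of the Hilbert--Schmidt norm,
\[4|A_+|^2=\|A\|^2+2\det A .\]
So $|A_+|^2$ is a geodesically convex function of $(j_1,j_2)\in\mathbb H^2\times\mathbb H^2$, with infimum $\max(\det A,0)<1$. The required sublevel set is therefore contractible.
\end{proof}

Once $J$ is integrable near $D$, we may blow up points of $D$ and contract $(-1)$-spheres in $D$. If $D$ contains the fixed set of $\Z_p$, we may also form the minimal resolution of the quotient. These operations and their inverses take place where $J$ is integrable, and can be carried out in families. They preserve tameness, by Lemma~\ref{lem:tame} applied to a common blow-up.

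If the new family can be straightened, then so can the old one. We apply Lemma~\ref{lem:integrable} to the straightening, relative to the boundary of $K\times[0,1]$, and undo the operations. For this, the points to be blown up and the curves to be contracted must persist along the deformation. We check this in each case below.

\section{The quotients of minimal actions}\label{sec:quotients}

In this section we deduce Theorem~\ref{thm:straighten} from the two propositions. We use the following result \cite[Theorem 1.3 and Remark 1.4]{CLW}. For a minimal action of a finite group $G$, one of two cases occurs.
\begin{enumerate}
\item[(i)] $H^2(M)^G$ has rank $1$, $3\le N\le8$, and $\omega$ is monotone.
\item[(ii)] $H^2(M)^G$ has rank $2$, $N\ge5$, and there is an invariant symplectic conic bundle with $N-1$ singular fibers. The two components of each singular fiber are exchanged by some element of $G$. The class $[\omega]$ is a positive multiple of $c_1+\delta F$, where $F$ is the fiber class and $\delta\ge0$.
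\end{enumerate}
We also use that exceptional classes of minimal area are represented by embedded spheres for every tame $J$ \cite{Pi}. By Lemma~\ref{lem:integrable} we assume that $J$ is integrable near the fixed set of $\Z_p$.

\subsection{Conic bundles}
In case (ii), $p=2$. The components of the singular fibers have minimal area, so every $J$ in the family defines an invariant conic bundle in the class $F$. The involution fixes at least four points of the base, hence acts trivially on it. Its fixed set is a smooth curve $R$ that doubly covers the base, with branch points under the nodes. Thus $N=2g+3$, where $g\ge1$ is the genus of $R$.

The quotient $Y$ has $b_2=2$. It is ruled by $J$-spheres, and $R$ is a bisection. By Lemma~\ref{lem:tame}, Proposition~\ref{prop:B} applies to the class $\kappa$ that pulls back to $[\omega]$. This proves Theorem~\ref{thm:straighten} in case (ii).

\subsection{Del Pezzo surfaces}
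In case (i), an invariant tamed structure is automatically tamed by $[\omega]$. A generator of $\Z_p$ acts on the root lattice $c_1^\perp$ as an element of the Weyl group with no fixed vector. The Weyl groups are of types $A_2+A_1$, $A_4$, $D_5$, $E_6$, $E_7$ and $E_8$. Since $p-1$ divides $N$, the pair $(p,N)$ is one of the six listed below.

Fixed curves are disjoint and represent positive multiples of $c_1$. So there is at most one, $R=\mu c_1$, where we put $\mu=0$ if there is none. Let $k$ be the number of isolated fixed points. Let $k_\pm$ count those whose weights are proportional to $(1,\mp1)$, and put $d=9-N$. The Lefschetz formula, and the $G$-signature formula \cite{AS} averaged over the generators, give
\[k=3-\frac N{p-1}+\mu(\mu-1)d,\qquad 1+\frac N{p-1}=\frac{p+1}3\mu^2d+\frac{p-2}3(k_+-k_-).\]
Since $|k_+-k_-|\le k$, each pair $(p,N)$ admits exactly one solution:
\[
\begin{array}{c|cccccc}
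(p,N)&(2,7)&(2,8)&(3,6)&(3,8)&(5,8)&(5,4)\\ \hline
\mu&2&3&1&2&1&0\\
\text{genus of }R&3&4&1&2&1&-\\
\text{isolated points}&-&(1,1)&-&(1,1)&(1,-1)&2\times(1,-1)
\end{array}
\]
In the first five cases, let $Y$ be the minimal resolution of $M/\Z_p$. We keep the name $R$ for the branch curve, whose square in $Y$ is $p\mu^2d$. The class $c_1(Y)$ is a positive multiple of $R$ plus a nonnegative combination of the curves of the resolution. It is therefore positive on a taming form. Since $b_1(Y)=0$, the surface $Y$ is rational \cite{Liu}.

\smallskip\noindent\emph{Cases $(2,7)$ and $(3,6)$.} Here $Y=\CP^2$, and $R$ is a quartic or a cubic. As $K$ is contractible, we can choose a point of $R$ continuously. Blow it up, and let $\Sigma$ be the exceptional curve. Proposition~\ref{prop:A} applies with $n=R\cdot\Sigma=1$, and with $m=3$ or $m=2$.

\smallskip\noindent\emph{Cases $(2,8)$ and $(3,8)$.} Here $b_2(Y)=2$, and the resolution curve $\Sigma$ has square $-p$ and is disjoint from $R$. Since $R^2=18$ or $12$, Proposition~\ref{prop:A} applies with $(n,m)=(2,3)$ or $(3,2)$.

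\smallskip\noindent\emph{Case $(5,8)$.} Here $b_2(Y)=5$ and $R=c_1(Y)$. The resolution chain $C_1,\dots,C_4$ is a system of simple roots in $c_1^\perp=A_4$. Every $J$-curve has $c_1\ge0$. A curve with $c_1=0$ is one of the $C_i$: otherwise it would meet all of them nonnegatively, and would have nonpositive area.

After reversing the chain if necessary, there is an exceptional class $E$ with $E\cdot C_3=1$ and $E\cdot C_i=0$ for $i\neq3$. A stable curve in this class consists of one curve of class $E-Z$ and an effective combination $Z$ of the $C_i$. Adjunction gives $(E-Z)^2\ge-1$, which forces $Z=0$. So $E$ is represented by an embedded sphere.

Contract $E$, $C_3$ and $C_4$ in turn. Then $\Sigma=C_1$ is a section of square $-2$, the curve $R$ is a bisection disjoint from it, and $C_2$ is a fiber tangent to $R$. Proposition~\ref{prop:A} applies. The four ramification points of $R$ are simple, so the marked one persists along the deformation. Blowing it up three times along $R$ restores the chain.

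\smallskip\noindent\emph{Case $(5,4)$.} The ten exceptional spheres of $M$ form two $\Z_5$-invariant pentagons, so the fixed points $y,y'$ lie on none of them. The five conic classes are therefore represented by embedded spheres through $y$. These are permuted by $\Z_5$ and meet only at $y$, transversally, so they miss $y'$.

Blow up $y$ and contract the five spheres. We obtain a $\Z_5$-action on $\CP^2$, an invariant conic $R$, and a free orbit on $R$. After blowing up $y'\notin R$, Proposition~\ref{prop:A} applies equivariantly, with $(n,m)=(1,2)$. The free orbit can be continued along the deformation, so the operations can be undone.

\smallskip
When $N=8$, the models just described are canonical, so $G/\Z_p$ acts on them for any $G$ as in Theorem~\ref{thm:larger}. This completes the reduction of Theorem~\ref{thm:straighten}.

\section{Curves in Hirzebruch surfaces}\label{sec:braiding}

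We now reduce Proposition~\ref{prop:A} to a statement about polynomials. Every choice in this section is made in a convex set, and can be averaged over a finite group. Near $\partial K$ we make no change.

Let $\pi:Y\to\Sigma$ be the projection along the $J$-ruling. Its fibers are Riemann spheres. Choose an integrable structure $I$ on $Y$ that agrees with $J$ on the fibers and on $\Sigma$ and makes $\pi$ holomorphic. Such structures form an affine space, and $(Y,I)\cong\FF_n$.

Call a surface \emph{positive} if it meets $\Sigma$ transversally and positively, and each of its oriented tangent planes is either tangent to a fiber, with the orientation of the fiber, or projects to $\Sigma$ with positive determinant. Our curve $R$ is positive. Let $\Omega$ be a closed form that is positive on the fibers, and let $\sigma$ be an area form on $\Sigma$. For large $T$, Thurston's form $\Omega+T\pi^*\sigma$ tames $I$ and makes any given compact family of positive surfaces symplectic. It tames $J$ whenever $\Omega$ does. By Lemma~\ref{lem:choice}, it thus suffices to deform $R$ through positive surfaces to a holomorphic curve. We may deform $I$ at the same time.

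Call a point of $R$ \emph{special} if it lies on $\Sigma$ or is a critical point of $\pi|_R$. Call a fiber special if it contains such a point.

\subsection{The special points}
Near the special fibers, choose a holomorphic affine structure on the base and a holomorphic connection on $Y$ that preserves $\Sigma$. These exist locally in the parameter $s$, and are patched by a partition of unity on $K$. They give product coordinates $(z,w)$, in which $R$ is a graph $z=f_s(w)$ near each special point.

Fix a special point $w=0$ for the parameter $s_0$. We claim that, as $(s,w)\to(s_0,0)$,
\begin{equation}\label{eq:factor}
df_s=\alpha\,\Pi_s(w)\,dw+\beta\,\overline{\Pi_s(w)\,dw}+o(|\Pi_s(w)|),\qquad|\beta|<|\alpha| .
\end{equation}
Here $\Pi_s$ is the monic polynomial whose roots are the nearby critical points.

In a $J$-holomorphic coordinate $\zeta=\zeta_1+i\zeta_2$ on $R$, the function $z$ satisfies an equation $\partial_2z=j(\zeta)\partial_1z$. Its derivative $\partial_1z$ therefore satisfies a linear Cauchy--Riemann equation. By the similarity principle, $\partial_1z$ is a monic polynomial in $\zeta$ times an invertible matrix that is continuous in $(s,\zeta)$. Moreover $dw/d\zeta$ is complex linear at a special point. This proves \eqref{eq:factor}.

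Put $H_s(w)=f_s(0)+\alpha\int_0^w\Pi_s$. Let $\chi$ be a cutoff with small support, equal to $1$ near $0$, with $|w|\,|d\chi|$ small. For $s$ close to $s_0$, the map $\tilde f=f_s+\chi(H_s-f_s)$ is holomorphic near the special points. By \eqref{eq:factor}, its differential vanishes where $df_s$ does, and elsewhere
\[|\partial\tilde f-\partial f_s|+|\db\tilde f|<|\partial f_s| .\]
These conditions imply positivity. They are convex in $\tilde f$, and the inequality holds for $\tilde f=f_s$. We may therefore patch the local maps by a partition of unity on $K$, and join the result linearly to $f_s$. This slides $R$ a short distance along the horizontal leaves, so it remains embedded. Now $R$ is $I$-holomorphic near its special points.

\subsection{The other sheets}
Near every other point of a special fiber, $R$ is the graph of a local section of the affine bundle $Y\setminus\Sigma$. A $C^0$-small vertical displacement makes it holomorphic there, and preserves positivity and embeddedness. These displacements are supported away from the special points, and are again patched by a partition of unity on $K$. Now $R$ is holomorphic near all the special fibers.

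\subsection{Weierstrass form}
If $R$ meets $\Sigma$, blow up the intersection point and contract the fiber through it. We get a curve in $\FF_{n+1}$, disjoint from the negative section, with a distinguished point. That point is smooth if $m=2$. If $m=3$, it is the only singular point, and is a node or an ordinary cusp. The inverse transformation at such a point recovers a smooth curve meeting $\Sigma$ once.

Identify the complement of the negative section with $\OO(n')$, where $n'=n+R\cdot\Sigma$. Translate each fiber so that the center of mass of the curve is zero. The curve now has the equation
\[x^2+a(z)=0\qquad\text{or}\qquad x^3+a(z)x+b(z)=0 .\]
The coefficients are smooth, and holomorphic near the special fibers.

If $m=2$, the form $\db a/a$ is smooth, so it equals $\db\varphi$ for some function $\varphi$. Then $e^{-t\varphi}a$ is the required deformation, and fiberwise scaling carries the distinguished point along. If $m=3$, then $n'=2$, and Proposition~\ref{prop:flow} below finishes the proof of Proposition~\ref{prop:A}.

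\section{A flow for trigonal curves}\label{sec:flow}

Let $W=\OO(4)\oplus\OO(6)$ over $\CP^1$, with the Fubini--Study metrics. For $u=(a,b)\in W$ put
\[\Delta=4a^3+27b^2,\quad \rho=(|a|^6+|b|^4)^{1/12},\quad E=(2a,3b),\quad X=(9b,-2a^2).\]
The vector field $E$ generates the weighted scaling of $W$, under which $\rho$ has degree $1$. The vector field $X$ has values in $W\otimes\OO(2)$, and
\begin{equation}\label{eq:EX}
\det(E,X)=-\Delta,\qquad d\Delta(X)=0,\qquad dX(E)-dE(X)=X .
\end{equation}

\begin{prop}\label{prop:flow}
Let $u_s$ be a compact family of smooth sections of $W$ with $\Delta(u_s)\not\equiv0$. Suppose they are holomorphic near the zeros of $\Delta(u_s)$, uniformly in $s$. There is a homotopy, through such families, to a family of holomorphic sections. It is constant on the members that are already holomorphic. Along it, the singular points of the curve $x^3+ax+b=0$ move continuously and keep their analytic type, and no new ones appear. The homotopy can be chosen equivariant under any given finite group of unitary automorphisms of $(\CP^1,\OO(2))$.
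\end{prop}

\subsection{The equation}
Write $\db u_s=\alpha_sE+\beta_sX$. The forms $\alpha_s$ and $\beta_s$ are smooth and vanish near the zeros of $\Delta$. Solve $\db\varphi_s=\alpha_s$ and scale $u_s$ by $e^{-t\varphi_s}$, for $0\le t\le1$. After this we may assume that $\alpha_s=0$. Define a smooth function on $W$ by
\[q=\chi_1(|\Delta|/\rho^6)\,\chi_2(\log\rho)/\rho .\]
Here $\chi_1,\chi_2$ take values in $[0,1]$, and both factors equal $1$ along $u_s$ on the support of $\beta_s$. They are chosen so that $|\Delta|\ge c_0\rho^6$ and $\rho\ge\varepsilon$ on the support of $q$, for some $c_0,\varepsilon>0$. We also require $|\chi_2'|\le\delta\le1$, where $\delta$ will be fixed below. With $\gamma_s=\rho\beta_s$ we have $\db u_s=\gamma_sq(u_s)X(u_s)$.

Fix $\Gamma>\sup|\gamma_s|$. Consider $t\in(-1,2)$, continuous $(0,1)$-forms $\gamma$ with values in $\OO(-2)$ and $\sup|\gamma|<\Gamma$, and $W^{1,4}$ sections $u$. Let $\NN$ be the set of triples $(t,\gamma,u)$ such that
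\begin{equation}\label{eq:main}
\db u=\gamma_t\,q(u)X(u),\qquad\text{where }\gamma_t=(1-t)\gamma .
\end{equation}
We shall construct a vector field on $\NN$ with $\dot t=1$, and flow from $(0,\gamma_s,u_s)$ for time $1$.

Constants $C$ and $c$ below depend only on $\Gamma$ and $\chi_1$; in particular, they do not depend on $\chi_2$. For a point of $\NN$, put
\[Q=u^{-1}(\operatorname{supp}q),\qquad\Lambda=\sup\rho(u),\qquad\Phi=\int_{\CP^1}\rho(u)^{12}.\]
The section $u$ is holomorphic off $Q$. By \eqref{eq:EX}, $\Delta(u)$ is a holomorphic section of $\OO(12)$, and it does not vanish on $Q$.

\subsection{A priori estimates}

\begin{lemma}\label{lem:estimate}
On $\NN$ we have $\Lambda^{12}\le C\Phi$. If $Q\ne\emptyset$, there is a zero $z_0$ of $\Delta$ with $\rho(z_0)\le C\min_Q\rho$, and
\[\int_Q\rho^{-1}\le C\Lambda^{-1}\log(2+\Lambda/\varepsilon).\]
\end{lemma}

\begin{proof}
The function $v=\max(|a|^3,2|\Delta|/c_0)$ is comparable to $\rho^6$. Near $Q$ the second term is the larger, and off $Q$ the section $a$ is holomorphic. Hence, in an affine chart and the standard trivialization of $\OO(12)$, the function $\log v$ is subharmonic and grows at most like $12\log|z|$. The mean value inequality gives $\Lambda^{12}\le C\Phi$. The maximum principle outside a disc gives
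\begin{equation}\label{eq:doubling}
\rho(z)\le C\Big(1+\frac{\dist(z,w)}r\Big)^2\sup_{B(w,r)}\rho\qquad(0<r\le1).
\end{equation}

Let $w\in Q$, and let $d(w)$ be its distance to the zeros of $\Delta$. Let $r\le1$ be the largest radius such that $\rho\le2\rho(w)$ on $B(w,r)$. We claim that $r\ge c\,d(w)$.

If not, take a sequence of solutions and points with $r/d(w)\to0$; the cutoff $\chi_2$ may vary along it. Rescale the base so that $B(w,r)$ becomes the unit disc, and scale $u$ so that $\rho(w)=1$. By \eqref{eq:doubling}, $\rho$ has uniformly quadratic growth. By \eqref{eq:main}, $\db u=O(r)$ on compact sets. So a subsequence converges to a pair of polynomials $(a,b)$. This pair is not constant, since $\rho$ takes the values $1$ and $2$. The rescaled discriminants have degree at most $12$, their zeros tend to infinity, and $c_0\le|\Delta(w)|\le C$. Their limit is therefore a nonzero constant. We have obtained a nonconstant polynomial map from $\C$ to a smooth cubic $4a^3+27b^2=\mathrm{const}$, which is impossible. This proves the claim.

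Combining the claim with \eqref{eq:doubling}, we get
\[\rho(z)\le C\rho(w)\Big(1+\frac{\dist(z,w)}{d(w)}\Big)^2\qquad(w\in Q).\]
Take $w$ to be a minimum point of $\rho$ on $Q$, and $z=z_0$ a nearest zero of $\Delta$. This gives the first assertion about $Q$. Taking $z$ to be a maximum point of $\rho$ gives $\rho(w)\ge\max(\varepsilon,c\Lambda d(w)^2)$ on $Q$. The integral estimate follows, since $\Delta$ has at most $12$ zeros.
\end{proof}

\subsection{The linearized equation}
Put $D\xi=\db\xi-\gamma_t\,d(qX)\xi$. A vector $(1,\dot\gamma,\xi)$ is tangent to $\NN$ when
\begin{equation}\label{eq:tangent}
D\xi-(1-t)\dot\gamma\,qX=-\gamma qX .
\end{equation}
Put $q'=\chi_1\chi_2'/\rho$. For a function $f$ we have $dq(fE)=(q'-q)\operatorname{Re}f$, because $q$ is invariant under rotations. If $h$ is a section of $\OO(-2)$, then \eqref{eq:EX} gives
\begin{equation}\label{eq:linear}
D(fE+hX)=(\db f)E+\big[\db h-\gamma_t\,dq(hX)-\gamma_t(iq\operatorname{Im}f+q'\operatorname{Re}f)\big]X .
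\end{equation}
By homogeneity, $|dq(hX)|\le C|h|$, while $|q'|\le\delta/\rho$. The term containing $\operatorname{Im}f$ is not small. We shall cancel it by rotating the phase of $\gamma$.

The operator $\db$ on $\OO(-2)$ has a one-dimensional cokernel, so we need one further variation. Assume that $Q\ne\emptyset$. Let $z$ be an affine coordinate that vanishes at the point $z_0$ of Lemma~\ref{lem:estimate} and has its pole at the antipode. Near $z_0$ put
\[S=(b_z,-aa_z/3)=s_1E+s_2X .\]
Computing $\det(E,S)$ gives $s_2=\Delta_z/18\Delta$. So $s_2$ has a simple pole with residue $\ell/18$, where $1\le\ell\le12$ is the order of the zero.

The function $s_1$ has at most a simple pole, and
\begin{equation}\label{eq:residue}
|\operatorname{res}s_1|\le C\rho(z_0).
\end{equation}
To see this, use the identity $zs_1E=zS-zs_2X$. If $u(z_0)\ne0$, then at $z_0$ we have $X=(9b/2a)E$ and $|b/a|\le C\rho$. If $u(z_0)=0$, put $\tau=\min(\operatorname{ord}a/2,\operatorname{ord}b/3)>0$. The two components of the right side vanish to orders at least $3\tau$ and $4\tau$. Either $a$ has order $2\tau$ or $b$ has order $3\tau$. Hence $zs_1\to0$, and $s_1$ is regular.

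Choose a small disc $U$ about $z_0$, whose closure misses $Q$ and the other zeros of $\Delta$. Let $\phi$ be a cutoff supported in $U$ and equal to $1$ near $z_0$. Let $\psi$ be a cutoff equal to $0$ on $U$ and to $1$ near $Q$. We look for a solution of \eqref{eq:tangent} of the form
\begin{equation}\label{eq:ansatz}
\xi=fE+hX+\lambda\phi S,\qquad\dot\gamma=i\theta\gamma,\qquad\theta=-\psi\operatorname{Im}f,
\end{equation}
where $\lambda\in\C$ and $f(\infty)=0$. By \eqref{eq:linear}, the equation becomes
\begin{equation}\label{eq:system}
\begin{aligned}
\db f+\lambda s_1\db\phi&=0,\\
\db h-\gamma_t\,dq(hX)-\gamma_tq'\operatorname{Re}f+\lambda s_2\db\phi&=-\gamma q .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:invertible}
If $\delta$ is small enough, the left side of \eqref{eq:system} is an invertible operator on $W^{1,4}\times W^{1,4}\times\C$, with the normalization $f(\infty)=0$. The solution of \eqref{eq:system} satisfies
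\[|\lambda|\le C\Lambda^{-1}\log(2+\Lambda/\varepsilon),\qquad|d\Phi(\xi)|\le C\Phi\log(2+\Lambda/\varepsilon).\]
\end{lemma}

\begin{proof}
Put $\tilde f=f+\lambda\phi s_1$ and $\tilde h=h+\lambda\phi s_2$, so that $\xi=\tilde fE+\tilde hX$. The first equation says that $\tilde f=\lambda\operatorname{res}(s_1)/z$. Identify $\OO(-2)$ with the canonical bundle. Then $\tilde h$ is a $1$-form with a simple pole at $z_0$, of residue $\lambda\ell/18$. Away from $z_0$ it satisfies
\[\db\tilde h=\eta\tilde h+\gamma_tq'\operatorname{Re}\tilde f-\gamma q,\]
where $\eta$ is a $(0,1)$-form, depending on $\tilde h$, with $|\eta|\le C$.

Write $\eta=\db\varphi$ with $|\varphi|\le C$. Apply to $e^{-\varphi}\tilde h$ the Cauchy formula with kernel $\big(\frac1{z-w}-\frac1z\big)dz$. The $L^1$ norm of this kernel on the sphere is bounded uniformly in $w$. Hence
\[|\lambda|+\|\tilde h\|_{L^1}\le C\|q'\tilde f\|_{L^1}+C\|\gamma q\|_{L^1}.\]
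By \eqref{eq:residue} and the choice of $z_0$,
\[\|q'\tilde f\|_{L^1}\le C\delta|\lambda|\int_Q\frac{\rho(z_0)}{\rho(w)\dist(w,z_0)}\le C\delta|\lambda| .\]
We now fix $\delta$, and with it $\chi_2$ and $\varepsilon$, so that this term can be absorbed. The same estimate then shows that the homogeneous system has only the zero solution. Its real index is $0-2+2=0$, the three terms coming from $f$, $h$ and $\lambda$. So it is invertible.

Lemma~\ref{lem:estimate} now gives $|\lambda|+\|\tilde h\|_{L^1}\le C\Lambda^{-1}\log(2+\Lambda/\varepsilon)$. Finally,
\[|d\Phi(\xi)|\le C\int\rho^{12}(|\tilde f|+\rho|\tilde h|)\le C\Lambda^{13}(|\lambda|+\|\tilde h\|_{L^1}),\]
and $\Lambda^{12}\le C\Phi$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:flow}}
First, $\NN$ is a Banach manifold. If $Q=\emptyset$, then $D=\db$ is onto. Otherwise, Lemma~\ref{lem:invertible} shows that the left side of \eqref{eq:tangent}, as a function of $(\dot\gamma,\xi)$, takes every value $k_1E+k_2X$ with $k_i\in L^4$. These values are dense, and $D$ is Fredholm, so the linearization is onto with split kernel.

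Next we define local vector fields. Near a point with $Q=\emptyset$, take $(1,0,0)$. Near any other point, keep $z,\phi,\psi$ fixed and solve \eqref{eq:system}. For nearby points the disc $U$ still misses $Q$, the function $\psi$ still equals $1$ near $Q$, and $\Delta$ has no zeros on the support of $d\phi$. The system stays invertible. We thus get a smooth local vector field of the form \eqref{eq:ansatz}, and $\theta$ is a continuous map from this neighborhood to $C^\infty$.

We can arrange that all these local fields satisfy
\begin{equation}\label{eq:bounds}
|d\Phi(\xi)|<C'(1+\Phi)\log(2+\Phi),\qquad\|\theta\|_{C^1}<\Theta(\Phi),
\end{equation}
for a fixed constant $C'$ and a fixed continuous function $\Theta$, both depending on $\varepsilon$. The first bound is Lemma~\ref{lem:invertible}. For the second, a bound on $\Phi$ bounds the holomorphic section $\Delta$, while $|\Delta|\ge c_0\varepsilon^6$ on $Q$. So $\dist(z_0,Q)$ is bounded below in terms of $\Phi$. Take $U$ within a third of this distance from $z_0$, and let $\psi$ vary over the next third. Then $\theta=-\psi\operatorname{Im}\tilde f$ is bounded in $C^1$ in terms of $\Phi$. Both bounds are open conditions, so they hold on a neighborhood.

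Patch the local fields by a locally finite, locally Lipschitz partition of unity, and average over the finite group. The resulting field satisfies \eqref{eq:bounds}, and has $\dot t=1$ and $\dot\gamma=i\theta\gamma$ with $\theta$ real.

Consider the trajectory starting at $(0,\gamma_s,u_s)$. Along it $|\gamma|$ is constant. By \eqref{eq:bounds}, $\Phi$ stays bounded for $t\le1$, and the phase added to $\gamma$ stays bounded in $C^1$. So $\gamma$ remains in a compact subset of $C^0$. By \eqref{eq:main} and the bound on $\Lambda$, the section $u$ remains in a compact subset of $W^{1,4}$. The trajectory therefore exists up to $t=1$, where $u$ is holomorphic.

The form $\gamma$ remains smooth. By elliptic regularity so does $u$, and it depends continuously on $(s,t)$ in $C^\infty$. If $u_s$ is holomorphic, then $\gamma_s=0$ and $u$ does not move. Near a point of $\NN$ with $\Delta\equiv0$ the field is $(1,0,0)$, so our trajectories never reach such a point.

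It remains to follow the singularities. Near any zero of $\Delta$, the functions $f$ and $h$ in \eqref{eq:ansatz} are holomorphic and $\phi$ is constant. The variations of $P=x^3+ax+b$ in the directions $E$, $X$ and $S$ are
\[3P-xP_x,\qquad9xP-(3x^2+2a)P_x,\qquad xP_z-\tfrac13a_zP_x .\]
Hence $\dot P$ lies in the ideal $(P,P_x,P_z)$, with coefficients that are holomorphic in $(x,z)$ and continuous in $t$. Near each singular fiber, the curve is therefore moved by the flow of a holomorphic vector field of the ambient surface. So its singularities do not change. \qed

\section{Bisections}\label{sec:bisections}

We prove Proposition~\ref{prop:B}. Let $\pi:Y\to B$ be the $J$-ruling, and let $-e(J)\le0$ be the least square of a $J$-holomorphic section. By Li and Zhang \cite[Theorems 1.2 and 1.5]{LZ}, if $J$ is a tamed structure on an $S^2$-bundle over $S^2$, then a class of positive square tames $J$ exactly when it is positive on all $J$-curves. The minimal section and the fiber generate the cone of curves. It follows that
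\begin{equation}\label{eq:cone}
\kappa\text{ tames }J\iff e(J)<\kappa^2/\kappa(F)^2 .
\end{equation}
So the task is to straighten the family without letting $e(J)$ reach this bound.

\subsection{Making the projection holomorphic}
Choose taming forms $\Omega$ in the class $\kappa$. The ramification points of $R$ are simple and lie in distinct fibers. Choose an integrable structure $I$ that makes $\pi$ holomorphic and agrees with $J$ on the fibers and at the ramification points. In holomorphic coordinates at such a point, $R$ has the equation $z=cw^2+O(|w|^3)$ with $c\neq0$. Cut off the remainder near the point. This is a $C^1$-small isotopy that creates no new vertical tangents. Then modify $I$ away from the branch fibers so that all of $R$ is holomorphic. This is an affine condition at two distinct points of each fiber.

By the pointwise statement in the proof of Lemma~\ref{lem:choice}, there is an $\Omega$-tame structure $J_1$ that makes $R$ and the fibers holomorphic and equals $I$ near the ramification points. Take a tubular neighborhood of $R$ whose fibers are $J_1$-invariant along $R$, with radius $r$ and angular form $\vartheta$. Put $\tau=d(k(r)\vartheta)$, where $k=Tr^2$ near $0$ and $k$ has small support. For a vector $v$ with normal component $v^\perp$,
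\[(dr\wedge\vartheta)(v,J_1v)=r^{-1}|v^\perp|^2+O(|v^\perp||v|).\]
Hence $\tau(v,J_1v)\ge-C\big(|k|+r\max(k',0)+r^{-1}\max(-k',0)\big)|v|^2$. For any $T$ we can make the bracket as small as we wish: let $k$ rise over a very short interval and then decrease slowly. Then $\Omega+t\tau$ tames $J_1$ for $0\le t\le1$. For $T$ large, $\Omega'=\Omega+\tau$ also tames $I$ along $R$.

Let $\nu$ be a $(0,1)$-form on $B$ with values in vertical vector fields. It defines a structure $J_\nu$, equal to $I$ on the fibers and on the base, whose holomorphic sections solve $\db\sigma=\nu(\sigma)$. At each point of $Y$, the values of $\nu$ for which $\Omega'$ tames $J_\nu$ form a nonempty open convex set. Along $R$ this set contains $0$. So there is such a $\nu$ vanishing along $R$.

None of these steps is needed near $\partial K$. By Lemma~\ref{lem:choice}, we have deformed our family, within the class $\kappa$, to one of the form $(J_\nu,R)$.

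\subsection{Comparing strata}
Let $\mathcal B\to K$ be the vector bundle of all smooth $\nu$ that vanish along $R$. Each $J_\nu$ is tamed, by Thurston's construction. The divisor $R$ is the zero set of a holomorphic vertical vector field $\Xi$, twisted by a line bundle from $B$. Let $\mathcal A\subset\mathcal B$ consist of the forms $\alpha\Xi$, where $\alpha$ is a twisted $(0,1)$-form on $B$. These give integrable structures.

Use subscripts for conditions on $e(J_\nu)$. By \eqref{eq:cone}, it suffices to show that $\mathcal A_{\le e}\to\mathcal B_{\le e}$ is a weak equivalence for each $e$. As in \cite{AGK}, we may use Sobolev completions of high order when we take tubular neighborhoods.

Let $\sigma$ be a holomorphic section. Then $\Xi(\sigma)$ has only finitely many zeros, so the forms $\alpha\Xi(\sigma)$ are dense in $L^4$. Thus variations in $\mathcal A$ span the cokernel of the linearized equation for $\sigma$. For $e\ge2$, it follows that $\mathcal B_e$ is a closed submanifold of finite codimension in the open set $\mathcal B_{\le e}$. It also follows that its normal bundle can be represented by vectors in $\mathcal A$. Adding these vectors defines a tubular neighborhood of $\mathcal B_e$ that restricts to a tubular neighborhood of $\mathcal A_e$ in $\mathcal A$. By induction on $e$, comparing homotopy pushouts, it is enough to show that $\mathcal A_e\to\mathcal B_e$ is a weak equivalence for each $e$.

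Consider a disc in $\mathcal B_e$ that lies in $\mathcal A$ near its boundary. For each $\nu$ in it, let $\sigma$ be the section of square $-e$. If $e=0$, take the one through a continuously chosen point. Since $\Xi$ vanishes transversally along $R$, we have $|\nu|\le C|\Xi|$. So
\[\alpha=\nu(\sigma)/\Xi(\sigma)\]
is bounded, and it varies continuously in $L^4$. If $\nu\in\mathcal A$, then $\nu=\alpha\Xi$. The section $\sigma$ solves the equation for every $\nu+t(\alpha\Xi-\nu)$, with $0\le t\le1$.

The linearized operators along this compact family have bounded coefficients. A finite-dimensional family of smooth elements of $\mathcal A$ spans their cokernels. Approximate $\alpha$ in $L^4$ by uniformly bounded smooth forms $\alpha'$, with $\alpha'=\alpha$ near the boundary. Then $\sigma$ solves the equation for $\nu+t(\alpha'\Xi-\nu)$ up to an error that is small in $L^4$.

The implicit function theorem gives a small continuous correction $\nu'\in\mathcal A$, vanishing when the error does, such that $\nu+t(\alpha'\Xi-\nu)+\nu'$ has a holomorphic section close to $\sigma$. This section has square $-e$, so the homotopy stays in $\mathcal B_e$. It is fixed on the boundary and ends in $\mathcal A_e$. This proves Proposition~\ref{prop:B}. \qed

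\section{Summary of results}

Theorem~\ref{thm:straighten}, and with it Theorem~\ref{thm:contractible}, is now proved. Table~\ref{table} lists the seven types. In each case $B\Symp^{\Z_p}(M,\omega)$ is a $\Z_p$-gerbe over the moduli stack of the objects in the last column.

\begin{table}[ht]
\begin{tabular}{|c|c|l|l|}
\hline
$p$&$N$&type&moduli stack of\\ \hline\hline
2&$2g+3$&de Jonqui\`eres&smooth genus $g$ bisections of $\FF_e$,\\
&&&$e\le e_0$, $e\equiv g+1 \pmod 2$\\ \hline
2&7&Geiser&smooth plane quartics\\ \hline
2&8&Bertini&genus $4$ curves on a quadric cone\\ \hline
3&6&cyclic cubic surface&smooth plane cubics\\ \hline
3&8&degree one&genus $2$ curves\\ \hline
5&8&degree one&elliptic curves\\ \hline
5&4&degree five&a point\\ \hline
\end{tabular}
\medskip
\caption{Minimal actions of prime order. In the first row the ruling is part of the data, except when $g=1$ and $\omega$ is monotone.}\label{table}
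\end{table}

\begin{proof}[Proof of Theorems~\ref{thm:centralizer} and~\ref{thm:larger}]
Consider invariant K\"ahler pairs $(\omega',J)$ with $\omega'$ equivariantly diffeomorphic to $\omega$. The homotopy quotient of this space by $\Diff^G(M)$ is the homotopy quotient of $\II^G_\omega$ by $\Symp^G(M,\omega)$. This is $B\Symp^G(M,\omega)$, since $\II^G_\omega$ is weakly contractible.

Replacing $\omega'$ by its cohomology class is a weak equivalence, because the invariant K\"ahler forms in a class form a convex set. By Moser's argument, deformations of a $G$-surface with a fixed K\"ahler class do not change the equivariant symplectomorphism type. Hence $B\Symp^G(M,\omega)$ is the homotopy type of one connected component of the moduli stack of $G$-surfaces carrying the K\"ahler class $[\omega]$. Two actions that give the same component are conjugate.

This proves the first part of Theorem~\ref{thm:larger}. If an element of $G$ acts as $-1$ on $c_1^\perp$, then $G$ is minimal and of type (i). So it acts faithfully on $H^2(M)$, by \cite[Theorem 1.5]{CLW}. The element is then a central minimal involution, and the theorem applies.

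Now let $G=\Z_p$. When there is a fixed curve, choose the generator that rotates its normal bundle by $2\pi/p$. By Section~\ref{sec:quotients}, the surface is determined by the object in the last column, and its equivariant automorphism group is the extension by $\Z_p$ of the automorphism group of that object. For $(p,N)=(5,4)$ the surface is rigid, and the centralizer of a $5$-cycle in its automorphism group $S_5$ is $\Z_5$.

In the de Jonqui\`eres case, the class of $R$ is divisible by $2$, which gives $e\equiv g+1\pmod2$. We also have $\kappa^2/\kappa(F)^2=2[\omega]^2/\omega(F)^2$. So \eqref{eq:cone} says that $[\omega]$ is K\"ahler exactly when $e\le e_0$. All the stacks in the table are connected. The coefficients of $[\omega]$ in terms of $c_1$ and $F$ are determined by $\omega(F)$, which is twice the least area of an exceptional class, and by the volume. This gives the statement on conjugacy.

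Finally, let $g\ge2$. A ruled surface containing $R$ as a bisection is the projectivization of $\pi_*L$, for a line bundle $L$ on $R$ that is unique up to twisting from the base. Normalize $L$ so that $\deg L=g-1-e_0$. Then
\[\pi_*L=\OO(i)\oplus\OO(i-e),\qquad2i-e=-e_0-2 .\]
Thus $e\le e_0$ if and only if $i<0$, that is, if and only if $H^0(R,L)=0$.
\end{proof}

The stacks in the last four rows are aspherical, so in those cases the identity component of the centralizer is weakly contractible. For example, when $(p,N)=(3,8)$ the centralizer is weakly equivalent to a central extension by $\Z_3$ of the mapping class group of genus two.

The same holds for a de Jonqui\`eres involution of genus $g\ge2$ with $e_0\ge g+1$. The centralizer is then weakly equivalent to a central extension by $\Z_2$ of $\Z^{2g}\rtimes H_g$, where $H_g$ is the hyperelliptic mapping class group. As $[\omega]^2/\omega(F)^2$ decreases, larger and larger Brill--Noether loci are removed from the universal Jacobian. For $e_0=0$ one removes the theta divisor.

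\begin{proof}[Proof of Theorem~\ref{thm:quartics}]
Take a disc of symplectic surfaces $R_s$ that are algebraic near the boundary. Choose tame structures making them holomorphic, equal to the standard structure $J_0$ near the boundary. The cases $(2,7)$ and $(3,6)$ of Section~\ref{sec:quotients} straighten this family of plane curves. By Moser's argument, we may then assume that $R_s$ is holomorphic for an integrable compatible structure. That structure has the form $(\psi_s)_*J_0$, with $\psi_s\in\Symp(\CP^2)$, and $\psi_s\in\PU(3)$ on the boundary.

By Gromov's theorem \cite{Gr}, there is a homotopy $\psi_{s,t}$ from $\psi_s$ into $\PU(3)$, relative to the boundary. The surfaces $\psi_{s,t}\psi_s^{-1}(R_s)$ give a homotopy, relative to the boundary, to a disc of algebraic curves.
\end{proof}

\subsection{Remaining cases}
We have not treated non-minimal actions. Groups of composite order are covered only in the situation of Theorem~\ref{thm:larger}. Our argument passes through the quotient by a nontrivial group, so it does not determine the full group $\Symp(M,\omega)$.

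\end{document}
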